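\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[Approximation properties and $C^*$-correspondences]
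{On approximation properties of $C^*$-algebras associated with $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura characterized the exactness and the nuclearity of the algebra $\cO_X$ of a $C^*$-correspondence $X$ over $A$. We extend his criteria to local reflexivity and to the weak$^*$ approximation properties, for arbitrary $X$. We also construct a singly generated $X$ over a simple $C^*$-algebra with Haagerup constant $1$ such that $\cO_X$ is simple and fails even the Banach space approximation property.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{Ka}, Katsura studied the $C^*$-algebras $\cT_X$ and $\cO_X$ of a $C^*$-correspondence $X$ over a $C^*$-algebra $A$, which generalize those of Pimsner \cite{Pi}. He proved that $\cO_X$ is exact if and only if $A$ is exact (\cite[Theorem 7.1]{Ka}, extending \cite{DSh}), and that $\cO_X$ is nuclear if and only if the embedding $A\to\cO_X$ is nuclear (\cite[Theorem 7.3]{Ka}). Other approximation properties were considered later. Dykema and Smith \cite{DSm} proved that $\cT_X$ and $A$ have the same Haagerup constant $\Lambda$ when $X$ is full and its left action is injective. For finitely generated $X$, Skalski and Zacharias \cite{SZ} proved that the completely bounded and the operator approximation properties pass from $A$ to $\cO_X$ if the surjection $\cT_X\to\cO_X$ has a unital completely positive lift. They left open whether such a lift always exists.

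In this paper we examine how far Katsura's two theorems extend. Our first result needs no hypothesis on $X$. In every representation of $\cT_X$ or $\cO_X$, the identity map of the weak closure factors approximately through matrix algebras over the weak closure of $A$. It follows that $\cO_X$ is locally reflexive if and only if $A$ is, and that the criterion for nuclearity holds for the other weak$^*$ approximation properties as well.

Our second result is that the corresponding statements for approximation in norm are false. We construct a simple separable unital $C^*$-algebra $A$ with $\Lambda(A)=1$, and a $C^*$-correspondence $X$ given by a unital endomorphism of $A$, such that $\cO_X$ is simple and does not have Grothendieck's approximation property. Thus the strongest of the usual approximation properties below nuclearity, imposed on $A$, does not give the weakest one for $\cO_X$. For this $X$, the surjection $\cT_X\to\cO_X$ has no bounded linear lift.

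Section \ref{SecPre} contains definitions, and the next three sections prepare for the main theorems. In Section \ref{SecComm}, we obtain the factorization from an averaging argument in the commutant. In Section \ref{SecSq}, we construct a group acting on a square complex whose reduced $C^*$-algebra fails the approximation property. In Section \ref{SecCent}, we show that a central extension of this group has Haagerup constant $1$. The main theorems are in Sections \ref{SecWeak} and \ref{SecAP}, which treat weak$^*$ approximation and norm approximation respectively. A computation in finite fields is left to Appendix \ref{SecGold}.

\medskip

Tensor products of $C^*$-algebras are minimal, and $\K$ is the algebra of compact operators on $\ell^2$. We write $\avg$ for the average over a finite set, and $1[\,\cdot\,]$ for the indicator of a condition. The \emph{Schur norm} $\|k\|_S$ of a kernel $k$ is the least value of $\sup\|\xi(x)\|\sup\|\eta(y)\|$ over all Hilbert space factorizations $k(x,y)=\ip{\xi(x)}{\eta(y)}$. It is submultiplicative for pointwise products. It is at most $1$ for positive definite kernels with diagonal at most $1$, and for kernels of the form $1[a(x)=b(y)]$.

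\section{Representations and approximation properties}\label{SecPre}

We follow \cite{Ka} for $C^*$-correspondences and \cite{BO} for approximation properties. Let $X$ be a $C^*$-correspondence over $A$ with left action $\varphi_X$.

\begin{definition}
A \emph{representation} $(\pi,t)$ of $X$ consists of a $*$-homomorphism $\pi$ on $A$ and a linear map $t$ on $X$, into the same $C^*$-algebra, with $t(\xi)^*t(\eta)=\pi(\ip{\xi}{\eta})$ and $\pi(a)t(\xi)=t(\varphi_X(a)\xi)$. It is \emph{covariant} if $\pi(a)=\psi_t(\varphi_X(a))$ for all $a\in\varphi_X^{-1}(\cK(X))\cap(\ker\varphi_X)^\perp$, where $\psi_t(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$.
\end{definition}

We write $C^*(\pi,t)$ for the $C^*$-algebra generated by the images. The universal representation gives $\cT_X$, and the universal covariant one gives $\cO_X$. Both algebras contain $A$ and carry gauge actions, with fixed point algebras $\cT_X^{\bar\gamma}$ and $\cO_X^\gamma$. The gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Ka} says that $C^*(\pi,t)\cong\cO_X$ if $(\pi,t)$ is covariant, admits a gauge action, and $\pi$ is injective.

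\begin{definition}
Let $B$ be a $C^*$-algebra. Its \emph{Haagerup constant} $\Lambda(B)$ is the infimum of those $c$ for which $\id_B$ is a point-norm limit of finite rank maps with completely bounded norm at most $c$. We say that $B$ has
\begin{enumerate}
\item the \emph{CBAP} if $\Lambda(B)<\infty$,
\item the \emph{OAP} if there is a net of bounded finite rank maps $T_i$ on $B$ with $\id\otimes T_i\to\id$ pointwise on $\K\otimes B$,
\item the \emph{approximation property} if $\id_B$ is a limit of bounded finite rank maps, uniformly on compact sets,
\item the \emph{compact approximation property} if (iii) holds with compact operators in place of finite rank maps.
\end{enumerate}
\end{definition}

Each of these properties implies the next one, and the last two pass to complemented subspaces. Non-zero nuclear $C^*$-algebras have $\Lambda=1$, and the CBAP implies exactness.

\begin{definition}
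A $C^*$-algebra $B$ is \emph{locally reflexive} if, for each finite dimensional subspace $E\subset B^{**}$, the inclusion of $E$ is a point-weak$^*$ limit of complete contractions $E\to B$.
\end{definition}

This property passes to $C^*$-subalgebras and to matrix algebras, and exact $C^*$-algebras have it (see \cite{EH} and \cite[Chapter 9]{BO}).

\begin{definition}
Let $N$ be a weakly closed $*$-subalgebra of a von Neumann algebra $M$. The inclusion $N\subset M$ is \emph{semidiscrete} if it is a point-ultraweak limit of normal finite rank completely positive contractions $N\to M$. It has the \emph{weak$^*$ CBAP with constant $c$} if it is such a limit of normal finite rank maps with completely bounded norm at most $c$. It has the \emph{weak$^*$ OAP} if there are normal finite rank maps $T_i\colon N\to M$ with $(\id\otimes T_i)(x)\to x$ ultraweakly for all $x\in B(\ell^2)\wot N$. The algebra $M$ has one of these properties if $M\subset M$ has it.
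\end{definition}

\section{Analysis of the commutants}\label{SecComm}

Fix a representation $(\pi,t)$ of $X$ on a Hilbert space $H$ such that $C^*(\pi,t)$ acts non-degenerately. Let $M$ and $N$ be the weak closures of $C^*(\pi,t)$ and $\pi(A)$.

\begin{proposition}\label{Exp}
There is a conditional expectation from $N'$ onto $M'$.
\end{proposition}

\begin{proof}
Let $P\in N'$ be the projection onto the closed span of $t(X)H$. The map $\xi\otimes h\mapsto t(\xi)h$ identifies $X\otimes_\pi H$ with $PH$. Hence $y\mapsto 1\otimes y$ gives a normal $*$-homomorphism $\Theta\colon N'\to PN'P$ with $\Theta(1)=P$ and $\Theta(y)t(\xi)=t(\xi)y$. We define a normal unital completely positive map on $N'$ by
$$E(y)=\Theta(y)+(1-P)y(1-P).$$
An element $y\in M'$ commutes with $P$ and satisfies $\Theta(y)=yP$, so $E(y)=y$. Conversely, if $E(y)=y$, then $yt(\xi)=t(\xi)y$ for all $\xi$. The same holds for $y^*$, so $y\in M'$. Therefore any point-ultraweak cluster point of the maps $(E+E^2+\cdots+E^n)/n$ is a conditional expectation onto $M'$.
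\end{proof}

\begin{proposition}\label{Fact}
There are normal completely positive contractions $\phi_i\colon M\to M_{n_i}(N)$ and columns $v_i\in M_{n_i,1}(M)$ of norm at most $1$ such that $v_i^*\phi_i(x)v_i\to x$ ultraweakly for all $x\in M$.
\end{proposition}

\begin{proof}
Let $p$ be the unit of $N$, and set $\tN=N+\C(1-p)$. By a theorem of Bannon, Marrakchi and Ozawa \cite[Theorem 2.4]{BMO}, the existence of a conditional expectation $\tN'\to M'$ implies that the $M$-bimodule $L^2(M)$ is weakly contained in the standard form of the basic construction for $\tN\subset M$. The latter is $L^2(M)\otimes_{\tN}L^2(M)$ by \cite{Sau}. Let $\mathcal H$ be an infinite multiple of this bimodule. Embedding the right $\tN$-module $L^2(M)$ in a multiple of $L^2(\tN)$, we can write
$$\mathcal H=\rho(1)\big(\ell^2(I)\otimes L^2(M)\big),$$
where $M$ acts on the left through a normal $*$-homomorphism $\rho\colon M\to B(\ell^2(I))\wot\tN$.

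Take $\xi\in L^2(M)_+$. There is a net $\eta_i\in\mathcal H$ with $\ip{x\eta_iy}{\eta_i}\to\ip{x\xi y}{\xi}$ for $x,y\in M$. The vector functionals of $\mathcal H$ form a convex set, so we may assume that the functionals $y\mapsto\ip{\eta_iy}{\eta_i}$ converge in the norm of $M_*$. Let $\xi_i\in L^2(M)_+$ implement these functionals. Then $\xi_i\to\xi$ by the Powers--St{\o}rmer inequality. The formula $v_i(\xi_iy)=\eta_iy$ defines a right $M$-linear partial isometry $v_i\colon L^2(M)\to\mathcal H$, that is, a column over $M$ indexed by $I$. We get
$$\ip{v_i^*\rho(x)v_i\,\xi y}{\xi y'}\to\ip{x\xi y}{\xi y'}\qquad(x,y,y'\in M).$$
Every finite subset of $L^2(M)$ lies in $\overline{\xi M}$ for some $\xi\in L^2(M)_+$. Thus $\id_M$ is a point-ultraweak limit of maps $v^*\rho(\cdot)v$ with $\|v\|\leq1$.

Since $\pi(A)$ generates $C^*(\pi,t)$ as an ideal, $p$ has central support $1$ in $M$. Choose partial isometries $w_k\in M$ with $w_kw_k^*\leq p$ and $\sum_kw_k^*w_k=1-p$. The isometric column $w$ with entries $p$ and the $w_k$ satisfies
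$$a+\lambda(1-p)=w^*\diag(a,\lambda p,\lambda p,\ldots)w\qquad(a\in N,\ \lambda\in\C).$$
If $p\neq1$, we use this formula entrywise to replace $\tN$ by $N$. Truncating the columns to finitely many entries finishes the proof.
\end{proof}

The passage from weak containment to completely positive maps follows the method of Anantharaman-Delaroche \cite{AD}, who treated crossed products by amenable groups in this way.

\section{A square complex}\label{SecSq}

We build a square complex from two kinds of combinatorial data.

\begin{lemma}\label{Gold}
Let $q=2^m$ with $m$ odd. There are a finite elementary abelian $2$-group $V$, disjoint subsets $L,U\subset V$ with $|L|=q^5/8$ and $|U|=q^5/4$, and a function $\kappa\colon V\to\{0,\pm1\}$ with the following properties.
\begin{enumerate}
\item Each non-zero element of $V$ equals $w+w'$ for at most two pairs $(w,w')\in(L\cup U)^2$.
\item Each character $\chi$ of $V$ satisfies $|\avg_L\chi-\avg_U\chi|\leq8/q$.
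\item We have $|\kappa|=1$ on $L$ and $\kappa=0$ on $U$, and the kernel $\kappa(v+v')$ has Schur norm at most $\sqrt q$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is proved in Appendix \ref{SecGold}.
\end{proof}

For each $n\geq1$, fix an odd power $q_n$ of $2$ with $n^{3/2}\leq q_n\leq4n^{3/2}$. The point of this choice is that
\begin{equation}\label{Growth}
\sum_n\frac1{q_n}<\infty\qquad\text{and}\qquad\frac{\sqrt{q_n}}{n}\to0.
\end{equation}
Let $V_n,L_n,U_n,\kappa_n$ be the corresponding data, and set $D_n=|L_n|$.

\begin{lemma}\label{Graph}
There is a simple graph $\Gamma$ whose vertex set is a disjoint union of non-empty finite sets $\Gamma_1,\Gamma_2,\ldots$, and whose edges join consecutive sets, with the following properties.
\begin{enumerate}
\item A vertex of $\Gamma_n$ has $2D_n$ neighbors in $\Gamma_{n+1}$ and, if $n\geq2$, it has $D_n$ neighbors in $\Gamma_{n-1}$.
\item Two distinct vertices have at most one common neighbor.
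\item For $n\geq2$, the set $\Gamma_{n-1}\cup\Gamma_n$ is partitioned into sets called \emph{$n$-blocks}. Each edge between $\Gamma_{n-1}$ and $\Gamma_n$ lies in an $n$-block, and a vertex outside an $n$-block has at most one neighbor in it.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq2$, take a field $F$ of order $2D_{n-1}D_n$ and subsets $F',F''$ of sizes $D_n$ and $2D_{n-1}$. Set $P_{n-1}=F'\times F$ and $Q_n=F''\times F$, and join $(x,y)\in P_{n-1}$ to $(a,b)\in Q_n$ if $y=ax+b$. This bipartite graph has the degrees required in (i) and has no $4$-cycles. Let $Q_1$ have one element.

The numbers $D_n|P_n||Q_n|$ are powers of $2$ and grow polynomially. So for a large $n_0$ there are sets $S_n$ such that $\Gamma_n=P_n\times Q_n\times S_n$ has $2^{n+n_0}/D_n$ elements. Then $Q_{n-1}\times S_{n-1}$ and $P_n\times S_n$ have the same size. A bijection between them pairs the copies of $P_{n-1}$ in $\Gamma_{n-1}$ with the copies of $Q_n$ in $\Gamma_n$. The unions of these pairs are the $n$-blocks, and we put the above graph on each of them. An $n$-block and an $(n+1)$-block share at most one vertex. This gives (iii), and it excludes $4$-cycles which do not lie in one block. Hence (ii) holds too.
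\end{proof}

For each $f\in\Gamma_n$, we label the edges from $f$ to $\Gamma_{n+1}$ bijectively by $U_n$ and, if $n\geq2$, the edges to $\Gamma_{n-1}$ bijectively by $L_n$. Let $w(f,s)\in V_n$ be the label at $f$ of an edge $s$.

Let $Y$ be the following square complex. Its vertices are $*_0$, $*_1$ and the vertices of $\Gamma$. Each vertex $f$ of $\Gamma$ is joined by one edge to $*_0$ and by one edge to $*_1$. Each edge $s=\{f,f'\}$ of $\Gamma$ gives a square, also called $s$, with boundary $*_0,f,*_1,f'$. We form a complex of groups over $Y$ with the group $V_n$ at each $f\in\Gamma_n$ and trivial groups elsewhere. The twisting element of the flag consisting of $s$, the edge $\{f,*_1\}$ and $f$ is $w(f,s)$, and all other twisting elements are trivial. There is no cocycle condition to check in dimension two.

In the local developments, the links of $*_0$ and $*_1$ are $\Gamma$. The link of $f\in\Gamma_n$ has vertex set $V_n\times\{0,1\}$, with $(v,0)$ joined to $(v+w(f,s),1)$ for each $s$ at $f$. These graphs are simple and bipartite, so the complex of groups is non-positively curved. By \cite[Theorem III.$\mathcal C$.4.17]{BH}, it comes from an action of a countable group $G$ on a CAT(0) square complex $\Sigma$, with quotient $Y$ and with the above stabilizers and links.

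\begin{definition}
A vertex of $\Sigma$ over $*_0$ or $*_1$ is a \emph{point}. A vertex over $\Gamma_n$ is a \emph{node of level $n$}. A square has \emph{level $n$} if its two nodes have levels $n-1$ and $n$.
\end{definition}

The group $G$ acts simply transitively on the points over $*_0$, and on those over $*_1$. We fix points $o$ over $*_0$ and $o'$ over $*_1$. The neighbors of a node of level $n$ have coordinates in $V_n$, defined up to a common translation. By Lemma \ref{Gold} (i) and Lemma \ref{Graph} (ii), two distinct vertices of a link of $\Sigma$ have at most two common neighbors in that link.

\begin{proposition}\label{NoAP}
Let $B$ be a $C^*$-algebra generated by a unitary representation $u$ of $G$. Suppose that $B$ has a tracial state $\tau$ with $\tau(u_g)=0$ for $g\neq1$. Then $B$ does not have the compact approximation property.
\end{proposition}

\begin{proof}
A square $s$ of $Y$ has a unique lift containing $o$. Define $g_s\in G$ so that $g_so'$ is the opposite vertex of this lift. The elements $g_s$ are distinct, because a square of $\Sigma$ is determined by a diagonal. For $f\in\Gamma_n$, choose a node over $f$ and identify its stabilizer with $V_n$. Let $a_fo$ and $b_fo'$ be its neighbors $(0,0)$ and $(0,1)$. Then
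$$g_s=a_f^{-1}\,w(f,s)\,b_f\qquad\text{for every $s$ at $f$.}$$

For $g\in G$, let $[g]=u_g\otimes\tau(u_g^*\,\cdot\,)$ in the projective Banach space tensor product of $B$ and $B^*$. For a function $c$ on $V_n$, orthogonality of characters gives
$$\sum_{w\in V_n}c(w)[a_f^{-1}wb_f]=\avg_{\chi}\,x_\chi\otimes\tau(y_\chi^*\,\cdot\,),$$
where $\chi$ runs over the characters of $V_n$ and
$$x_\chi=u_{a_f}^*\Big(\sum_wc(w)\chi(w)u_w\Big)u_{b_f},\qquad
y_\chi=u_{a_f}^*\Big(\sum_w\chi(w)u_w\Big)u_{b_f}.$$
The element $\sum_w\chi(w)u_w$ is positive with trace $1$, so $\|\tau(y_\chi^*\,\cdot\,)\|\leq1$. If $c$ is the difference of the uniform distributions on $U_n$ and $L_n$, then $\|x_\chi\|\leq8/q_n$ by Lemma \ref{Gold} (ii).

For $n\geq2$, let $\mu_n$ be the average of $[g_s]$ over the $2^{n+n_0}$ squares of $Y$ of level $n$. Averaging the last estimate over $f\in\Gamma_n$, we get $\|\mu_{n+1}-\mu_n\|\leq8/q_n$. By \eqref{Growth}, the tensors $\mu_n$ converge to some $\mu$. The functional
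$$\mu(T)=\lim_n\ \avg_{s\text{ of level }n}\tau\big(u_{g_s}^*T(u_{g_s})\big)$$
on the bounded operators on $B$ comes from the projective tensor product, so it is continuous for uniform convergence on compact sets. We have $\mu(\id_B)=1$. If $T$ is compact, cover the image of the unit ball by $\varepsilon$-balls with centers $y_1,\ldots,y_k$. By Bessel's inequality, the $n$-th average has modulus at most $\varepsilon+2^{-(n+n_0)/2}\sum_i\|y_i\|$. Hence $\mu(T)=0$.
\end{proof}

The use of a convergent sequence of normalized traces goes back to Enflo \cite{En}. For multipliers on groups, a similar telescoping was used by Lafforgue and de la Salle \cite{LS}.

\section{A central extension}\label{SecCent}

In this section, we construct a central extension $\tG$ of $G$ with $\Lambda(C^*_r(\tG))=1$. On $\tG$, the function $\kappa_n$ allows us to cut off a multiplier at level $n$. The cost $\sqrt{q_n}$ of this cut is paid only near the nodes of level $n$, and by \eqref{Growth} it disappears when we average over $n$.

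We recall some standard facts on CAT(0) square complexes (see \cite{Sag,BCGNW}). Let $d$ be the edge metric on the vertices of $\Sigma$, and let $[x,y]$ be the set of vertices on geodesic edge paths from $x$ to $y$. Three vertices have a unique \emph{median}, which lies in all three intervals between them. The $d(x,y)$ hyperplanes separating $x$ from $y$ are partially ordered starting from $x$, and two of them are incomparable exactly when they cross. Since $\dim\Sigma=2$, this poset is a union of two chains. The vertices of $[x,y]$ correspond to its order ideals, and the geodesics to its linear extensions. Hence $[x,y]$ has at most $j+1$ vertices at distance $j$ from $x$, and there are at most $2^{d(x,y)}$ geodesics from $x$ to $y$. Any two of them are related by a sequence of \emph{flips}, where a flip replaces two consecutive sides of a square by the other two. We set
$$I_R(x)=\{v\in[x,o]\mid d(x,v)\leq R\},$$
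whose size is bounded in terms of $R$.

Let $Z$ be the elementary abelian $2$-group with basis $z_2,z_3,\ldots$, written multiplicatively, and let $Z_n=\langle z_m\mid m\leq n\rangle$. A square $s$ of level $n$ has a label $w\in L_n$ at its node of level $n$. We set $c(s)=z_n$ if $\kappa_n(w)=-1$, and $c(s)=1$ otherwise. Let $\alpha,\beta$ be edge paths with the same ends. As $\Sigma$ is contractible and two-dimensional, $\alpha+\beta$ is the boundary modulo $2$ of a unique finite set of squares. Let $c(\alpha,\beta)$ be the product of $c(s)$ over this set.

\begin{definition}
An \emph{arrow} is a class of pairs $(\alpha,z)$, with $\alpha$ an edge path and $z\in Z$, under the relation $(\alpha,z)\sim(\beta,z\,c(\alpha,\beta))$. We let $\tG$ be the set of arrows from $o$ to points of $Go$, and write $x_g$ for the end of $g\in\tG$.
\end{definition}

Arrows form a groupoid under concatenation, and $G$ acts on this groupoid. For $g,h\in\tG$ with $x_g=\bar go$, we define $gh$ to be $g$ followed by the translate of $h$ by $\bar g\in G$. This makes $\tG$ a central extension of $G$ by $Z$. The element $g^{-1}h$ is a translate of the arrow from $x_g$ to $x_h$ which follows $g$ backwards and then $h$.

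\begin{definition}\label{DefPhi}
Let $n\geq2$, and let $x,y$ be points. An \emph{$n$-obstruction} for $(x,y)$ is a pair $(u,w)$ of nodes over the same $n$-block with
$$d(u,w)=2,\qquad d(x,u)+2+d(w,y)=d(x,y).$$
An interior node of a path has \emph{weight} $1$ if its level is less than $n$, and weight $0$ if its level is greater than $n$. At level $n$ its weight is $\kappa_n(v+v')$, where $v,v'\in V_n$ are the coordinates of its two neighbors on the path. Let $W_n(\alpha)$ be the product of the weights of the interior nodes of $\alpha$. Let $\omega_n$ be the function on $Z$ which is $1$ on $Z_{n-1}$, $-1$ on $z_nZ_{n-1}$, and $0$ elsewhere. For a geodesic $\alpha$ from $x$ to $y$ and $z\in Z$, we set
$$\Phi_n(\alpha,z)=1[(x,y)\text{ has no $n$-obstruction}]\;W_n(\alpha)\,\omega_n(z).$$
\end{definition}

Note that $\omega_n$ is positive definite, being a character of $Z_n$ extended by zero.

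\begin{lemma}\label{WellDef}
The value $\Phi_n(\alpha,z)$ depends only on the arrow of $(\alpha,z)$. The resulting functions $\Phi_n$ on $\tG$ converge pointwise to $1$, and each of them has finite support on every set $\{g\mid d(o,x_g)\leq\ell\}$.
\end{lemma}

\begin{proof}
Suppose that there is no $n$-obstruction, and let $\beta$ be obtained from $\alpha$ by a flip across a square $s$ of level $m$. We must show $W_n(\alpha)\omega_n(z)=W_n(\beta)\omega_n(zc(s))$. If $m<n$, neither factor changes. If $m=n$, the two nodes of $s$ cannot both lie on $\alpha$, since they would form an $n$-obstruction. So the flip exchanges them. Their weights are $1$ and $\omega_n(c(s))$, and the equality follows. If $m>n$, each of the two paths either contains the node of $s$ of level $m$, or passes along two sides of $s$ through its node of level $m-1\geq n$. In both cases a weight is $0$, because $\kappa_n$ vanishes on $U_n$.

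Intervals are finite, so $\Phi_n(g)=1$ for fixed $g$ and large $n$. The last assertion holds because $Z_n$ is finite, and the points and the nodes of level at most $n$ span a locally finite graph.
\end{proof}

In the next three lemmas, we fix an integer $\ell\geq1$. The letter $C$ denotes constants which depend only on $\ell$.

\begin{lemma}\label{Obst}
Let $v$ be a vertex and $n\geq2$. On the set of points within distance $\ell$ of $v$, the kernel
$$1\big[v\in[x,y]\text{ and $(x,y)$ has no $n$-obstruction}\big]$$
has Schur norm at most $C$.
\end{lemma}

\begin{proof}
Consider the embedded $a\times b$ grids of squares, with $2\leq a\leq\ell$ and $1\leq b\leq\ell$, which have a side of length $a$ starting at $v$ and contained in $[v,x]$. Let $T_0(x)$ consist of $[v,x]$ and the vertices of all these grids. Given one row of vertices of such a grid, there are at most two choices for the next row. Indeed, the vertex above an interior vertex of the row is a common neighbor of two given vertices in a link, and it determines the rest of the next row. Hence $|T_0(x)|\leq C$.

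If $v$ is a point, we set $T(x)=T_0(x)$. If $v$ is a node, we obtain $T(x)$ by adding to $T_0(x)$ every node $u$ with the following property: there are a node $w\in T_0(x)$ and a common neighbor $p$ of $v$ and $w$ such that $v,p,u$ are consecutive vertices of a square, and $u,w$ lie over an $n$-block over which $v$ does not lie. Each $w$ gives at most two choices of $p$. Each pair $(w,p)$ gives at most one $u$, by Lemma \ref{Graph} (iii) applied to the link of $p$. Thus $|T(x)|\leq C$, and $T(x)$ lies within distance $2\ell$ of $v$.

Suppose that $v\in[x,y]$ and that $(x,y)$ has an $n$-obstruction. We claim that it has one with both nodes in $T(x)\cup T(y)$.

Take $r\in[x,y]$. Each hyperplane separating $v$ from $r$ separates $v$ from exactly one of $x$ and $y$. Let there be $a$ of the first kind and $b$ of the second, so that $d(x,r)=d(x,v)-a+b$. Two hyperplanes of different kinds cross, since $v,x,y,r$ lie in their four quadrants. If $a=0$ or $b=0$, then $[v,r]$ is contained in $[v,y]$ or $[v,x]$. Otherwise each kind forms a chain, and $[v,r]$ is an $a\times b$ grid with sides in $[v,x]$ and $[v,y]$. Therefore
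\begin{equation}\label{Grid}
[v,r]\subset T_0(x)\cup T_0(y)\qquad\text{unless }a=b=1.
\end{equation}
We call $r$ exceptional if $a=b=1$. In this case $d(x,r)=d(x,v)$.

Let $(u,w)$ be an $n$-obstruction, and let $p$ be a common neighbor of $u$ and $w$. At most one of $u,w$ is exceptional, and the claim holds if neither is. By symmetry, suppose that $u$ is exceptional. Then $v$ is a node, and $d(v,p)$ is $1$ or $3$. If it is $3$, then $u\in[v,p]$, and \eqref{Grid} for $r=p$ proves the claim. If it is $1$, then $v,p,u$ are consecutive vertices of the square $[v,u]$. If $v$ lies over the same $n$-block as $w$, then $(v,w)$ is an $n$-obstruction of the required kind. If not, then $u\in T(x)\cup T(y)$ by construction. This proves the claim.

Now enumerate $T(x)$, and for each $r\in T(x)$ enumerate the hyperplanes separating $r$ from $v$. For $r\in T(x)$ and $r'\in T(y)$, the distance $d(r,r')$ is determined by the lengths of these two lists and by the equalities between their entries. Lying over the same $n$-block is also an equality. So by the claim, the condition in the lemma is a fixed Boolean combination of at most $C$ conditions of the form $F(x)=F'(y)$; conditions on $x$ alone or on $y$ alone are of this form as well. Each of these has an indicator of Schur norm at most $1$, and the lemma follows.
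\end{proof}

We define a kernel on $\tG$ by
$$M_n(g,h)=1[d(x_g,x_h)\leq\ell]\;\Phi_n(g^{-1}h).$$
For each vertex $v$, we fix an arrow $\gamma_v$ from $o$ to $v$.

\begin{lemma}\label{Cut}
We can write $M_n(g,h)=\ip{\xi_n(g)}{\eta_n(h)}$ in such a way that $\|\xi_n(g)\|^2$ and $\|\eta_n(g)\|^2$ are always at most $C\sqrt{q_n}$, and are at most $C$ when $I_\ell(x_g)$ contains no node of level $n$.
\end{lemma}

\begin{proof}
If $d(x_g,x_h)\leq\ell$, the median of $x_g,x_h,o$ is the only vertex of $I_\ell(x_g)\cap I_\ell(x_h)\cap[x_g,x_h]$. Hence $M_n=\sum_vK_v$, where
$$K_v(g,h)=1[v\in I_\ell(x_g)]\;1[v\in I_\ell(x_h)]\;1\big[v\in[x_g,x_h]\big]\;M_n(g,h).$$
Fix $v$. For each $g$, choose a geodesic $\alpha_g$ from $v$ to $x_g$, and write $g$ as $\gamma_v$ followed by $(\alpha_g,\zeta_g)$. If $v\in[x_g,x_h]$, the reverse of $\alpha_g$ followed by $\alpha_h$ is a geodesic, along which we can evaluate $\Phi_n$. So on the rows and columns with $v\in I_\ell(x_g)$ and $v\in I_\ell(x_h)$, the kernel $K_v$ is the product of the kernel of Lemma \ref{Obst}, the kernel
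$$1[d(v,x_g)+d(v,x_h)\leq\ell]\;W_n(\alpha_g)\,W_n(\alpha_h)\;\omega_n(\zeta_g^{-1}\zeta_h),$$
and, if $v$ is a node, the weight at $v$. The displayed kernel has Schur norm at most $\ell+1$. The weight at $v$ is constantly $0$ or $1$ unless $v$ has level $n$, and then it has Schur norm at most $\sqrt{q_n}$ by Lemma \ref{Gold} (iii).

We factor each $K_v$ by vectors of squared norm at most $\|K_v\|_S$ which vanish when $v\notin I_\ell(x_g)$. Since $|I_\ell(x_g)|\leq C$, the direct sum over $v$ has the required properties.
\end{proof}

Fix also $R\geq\ell$. We say that $n$ is \emph{far} from $g\in\tG$ if the level of every node in $I_R(x_g)$ differs from $n$ by more than $2^\ell+1$.

\begin{lemma}\label{Pos}
Let $v$ be a vertex and $n\geq2$. Let $\Omega$ be the set of $g\in\tG$ such that $v\in I_R(x_g)$ and $n$ is far from $g$. There is a positive definite kernel on $\Omega$ with diagonal $1$ which equals $\Phi_n(g^{-1}h)$ whenever $d(x_g,x_h)\leq\ell$.
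\end{lemma}

\begin{proof}
Call a node \emph{high} if its level exceeds $n$. For $g\in\Omega$, take a geodesic from $x_g$ to $v$. Let $\alpha$ be its longest initial segment without high nodes, and let $p(g)$ be the end of $\alpha$. Define $\zeta(g)\in Z$ so that $g$ followed by $(\alpha,1)$ equals $\gamma_{p(g)}\zeta(g)$.

Since $[x_g,v]\subset I_R(x_g)$, a square in this interval either has two high nodes or has level less than $n$. A flip across a square of the first type does not change $\alpha$. A flip across a square $s$ of the second type either does not change $\alpha$, or takes place inside $\alpha$ and multiplies $\zeta(g)$ by $c(s)\in Z_{n-1}$. Hence $p(g)$ and $\zeta(g)Z_{n-1}$ do not depend on the geodesic. The kernel
$$P(g,h)=1[p(g)=p(h)]\;\omega_n\big(\zeta(g)^{-1}\zeta(h)\big)$$
is therefore well defined. It is positive definite with diagonal $1$.

Let $d(x_g,x_h)\leq\ell$, and let $m$ be the median of $x_g,x_h,v$. Choose the two geodesics to $v$ so that they pass through $m$ and agree from there on. Their parts up to $m$ form a geodesic $\beta$ from $x_g$ to $x_h$. Any other geodesic with these ends is reached from $\beta$ by fewer than $2^\ell$ flips, and a flip changes levels by at most one. So none of them has a node of level $n-1$ or $n$, and there is no $n$-obstruction.

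If $\beta$ has no high node, then $p(g)=p(h)$, and $g^{-1}h$ is a translate of $(\beta,\zeta(g)^{-1}\zeta(h))$. As $W_n(\beta)=1$, we get $\Phi_n(g^{-1}h)=P(g,h)$. If $\beta$ has a high node, say in $[x_g,m]$, then $W_n(\beta)=0$ and $p(g)\in[x_g,m]\setminus\{m\}$. Since $p(h)\in[x_h,v]$ and $[x_g,m]\cap[x_h,v]=\{m\}$, we have $P(g,h)=0$ too.
\end{proof}

The next lemma is known; compare the weight functions in \cite{BCGNW} and the kernels in \cite{GH}.

\begin{lemma}\label{Radial}
Let $0<r<1$ and $\delta>0$. For large $R$, there are real vectors $a_x\in\ell^2(I_R(x))$ of norm at most $1$ such that the kernel $r^{d(x,y)}-\ip{a_x}{a_y}$ has Schur norm at most $\delta$.
\end{lemma}

\begin{proof}
Let $k(v)$ be the number of neighbors of $v$ which are closer to $o$. Set $b_x(v)=r^{d(x,v)}(1-r^2)^{k(v)/2}$ for $v\in[x,o]$, and $b_x(v)=0$ otherwise. Keep each hyperplane separating $x$ from $o$ independently with probability $r^2$. Then $b_x(v)^2$ is the probability that $v$ corresponds to the largest order ideal of kept hyperplanes. Thus $\|b_x\|=1$. For the median $m$ of $x,y,o$, we have $[x,o]\cap[y,o]=[m,o]$, and hence $\ip{b_x}{b_y}=r^{d(x,y)}\|b_m\|^2=r^{d(x,y)}$. The restriction $a_x$ of $b_x$ to $I_R(x)$ satisfies $\|a_x-b_x\|^2\leq\sum_{j>R}(j+1)r^{2j}$.
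\end{proof}

\begin{proposition}\label{WA}
We have $\Lambda(C^*_r(\tG))=1$.
\end{proposition}

\begin{proof}
It suffices to find finitely supported functions $\Psi$ on $\tG$ which tend pointwise to $1$, and for which the Schur norm of $\Psi(g^{-1}h)$ tends to $1$ (see \cite[Section 12.3]{BO}). We write $d$ also for the kernel $d(x_g,x_h)$.

Take $0<r<1$ and $\varepsilon>0$. By Mizuta's theorem \cite{Mi}, the Schur norm of $1[d=j]$ on a finite dimensional CAT(0) cube complex is bounded by a polynomial in $j$. Since $r^d$ is positive definite, the kernel $\psi=r^d\,1[d\leq\ell]$ satisfies $\|\psi\|_S\leq1+\varepsilon$ for all large $\ell$. Fix such an $\ell$, and let $C$ be the constant of Lemma \ref{Cut}. Choose $R\geq\ell$ and $a_x$ by Lemma \ref{Radial} for $\delta=\varepsilon/C$, and set $k(g,h)=\ip{a_{x_g}}{a_{x_h}}$. We define $\Psi_K$ by
$$\Psi_K(g^{-1}h)=\frac1K\sum_{n=K+1}^{2K}\big(r^d\,\psi\,M_n\big)(g,h).$$
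By Lemma \ref{WellDef}, the functions $\Psi_K$ have finite support, and their kernels tend pointwise to $r^{2d}\,1[d\leq\ell]$ as $K\to\infty$.

Let $e_n(g)=1[n\text{ is far from }g]$ and $M_n'(g,h)=e_n(g)M_n(g,h)e_n(h)$. Then
$$(M_n-M_n')(g,h)=(1-e_n(g))M_n(g,h)+e_n(g)M_n(g,h)(1-e_n(h)).$$
For each $g$, at most $C_1$ values of $n$ are not far from $g$, where $C_1$ depends only on $\ell$ and $R$. Set $\delta_K=CC_1K^{-1}\max_{n\leq2K}\sqrt{q_n}$, which tends to $0$ by \eqref{Growth}. Lemma \ref{Cut} gives
$$\frac1K\sum_{n=K+1}^{2K}(1-e_n(g))\|\xi_n(g)\|^2\leq\delta_K,\qquad
\frac1K\sum_{n=K+1}^{2K}\|\xi_n(g)\|^2\leq C+\delta_K,$$
and the same for $\eta_n$. Taking direct sums over $n$, we obtain
$$\Big\|\frac1K\sum_{n=K+1}^{2K}(M_n-M_n')\Big\|_S\leq2\sqrt{\delta_K(C+\delta_K)}\to0.$$

It remains to estimate $r^d\psi M_n'$. By Lemma \ref{Cut}, we have $\|M_n'\|_S\leq C$, and so $\|(r^d-k)\psi M_n'\|_S\leq\varepsilon(1+\varepsilon)$. Let $P_v$ be the kernel of Lemma \ref{Pos}, extended by zero. On the support of $\psi$, the kernel $kM_n'$ agrees with
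$$\sum_va_{x_g}(v)\,a_{x_h}(v)\,P_v(g,h),$$
which is positive definite with diagonal at most $1$. Hence $\|\psi kM_n'\|_S\leq1+\varepsilon$. Altogether the upper limit of the Schur norms of $\Psi_K(g^{-1}h)$ is at most $(1+\varepsilon)^2$. We conclude by letting $\ell\to\infty$, $r\to1$ and $\varepsilon\to0$.
\end{proof}

Groups acting metrically properly on finite dimensional CAT(0) cube complexes have Haagerup constant $1$ by \cite{GH,Mi}. The action of $G$ on $\Sigma$ is not metrically proper, and Proposition \ref{NoAP} shows that the conclusion fails for $G$ itself.

\section{Local reflexivity and weak$^*$ approximation}\label{SecWeak}

We first give the counterpart of \cite[Theorem 7.1]{Ka} for local reflexivity.

\begin{theorem}\label{LR}
Let $X$ be any $C^*$-correspondence over $A$. The following are equivalent.
\begin{enumerate}
\item $A$ is locally reflexive.
\item $\cT_X^{\bar\gamma}$ is locally reflexive.
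\item $\cT_X$ is locally reflexive.
\item $\cO_X^\gamma$ is locally reflexive.
\item $\cO_X$ is locally reflexive.
\end{enumerate}
\end{theorem}

\begin{proof}
Local reflexivity passes to $C^*$-subalgebras, so we only need to derive (iii) and (v) from (i). Let $B$ be $\cT_X$ or $\cO_X$, and let $E\subset B^{**}$ be finite dimensional. We apply Proposition \ref{Fact} to the universal representation of $B$, for which $M=B^{**}$ and $N=A^{**}$. The inclusion of $E$ is then a point-weak$^*$ limit of maps $v^*\phi(\cdot)v$, with complete contractions $\phi\colon E\to M_n(A^{**})$ and $\|v\|\leq1$. By Kaplansky's density theorem, we may take the entries of $v$ in $B$. As $M_n(A)$ is locally reflexive, $\phi$ is a point-weak$^*$ limit of complete contractions $\phi'\colon E\to M_n(A)$. The maps $v^*\phi'(\cdot)v$ are complete contractions from $E$ to $B$, and they approximate the inclusion.
\end{proof}

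Zhao and Dong \cite{ZD} have recently constructed a locally reflexive $C^*$-algebra which is not exact. So Theorem \ref{LR} applies to coefficient algebras which \cite[Theorem 7.1]{Ka} does not reach.

\begin{theorem}\label{Weak}
Let $(\pi,t)$ be a representation of a $C^*$-correspondence over $A$ on a Hilbert space, and let $M$ and $N$ be the weak closures of $C^*(\pi,t)$ and $\pi(A)$. Each of the following properties holds for $M$ if and only if it holds for the inclusion $N\subset M$.
\begin{enumerate}
\item Semidiscreteness.
\item The weak$^*$ CBAP with a given constant.
\item The weak$^*$ OAP.
\end{enumerate}
In particular, each of them passes from $N$ to $M$.
\end{theorem}

\begin{proof}
We may assume that $C^*(\pi,t)$ acts non-degenerately. Approximations of $\id_M$ restrict to approximations of the inclusion. Conversely, let $T_j\colon N\to M$ approximate the inclusion, and take $\phi_i,v_i$ from Proposition \ref{Fact}. The maps
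$$x\mapsto v_i^*(\id\otimes T_j)(\phi_i(x))v_i$$
are normal and of finite rank. They are completely positive if $T_j$ is, and their completely bounded norms are at most that of $T_j$. For fixed $i$, they tend to $v_i^*\phi_i(\cdot)v_i$ in the relevant topology. This proves (i) and (ii). For (iii), we add that a point-ultraweakly convergent net of normal complete contractions with normal limit still converges after tensoring with $B(\ell^2)$, because product functionals span a dense subspace of the predual.
\end{proof}

For the universal representation of $\cO_X$, part (i) is the bidual form of the criterion in \cite[Theorem 7.3]{Ka}. Once weak containment is known, the last sentence of the theorem also follows from \cite{AD}.

\begin{corollary}\label{Suff}
If $A$ is locally reflexive and $A^{**}\subset\cO_X^{**}$ has the weak$^*$ CBAP with constant $c$, then $\Lambda(\cO_X)\leq c$.
\end{corollary}

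\begin{proof}
By Theorem \ref{Weak}, the inclusion $\cO_X\to\cO_X^{**}$ is a point-weak$^*$ limit of finite rank maps with completely bounded norm at most $c$. By Theorem \ref{LR}, we may take their ranges in $\cO_X$. Suitable convex combinations then converge in the point-norm topology.
\end{proof}

\section{The approximation property}\label{SecAP}

We now show that the hypothesis on the bidual in Corollary \ref{Suff} cannot be replaced by $\Lambda(A)=1$, even for a much weaker conclusion. The first step concerns inductive limits.

\begin{proposition}\label{Limit}
There is a separable unital $C^*$-algebra $B_\infty$ without the compact approximation property which is the closure of an increasing sequence of simple unital $C^*$-subalgebras $B_n$ with $\Lambda(B_n)=1$.
\end{proposition}

\begin{proof}
Let $A_1=C^*_r(\tG)$, which is exact by Proposition \ref{WA}. Let $p_n\in A_1$ be the average of the unitaries in $Z_n$. The $p_n$ are decreasing central projections with $p_1=1$, and their traces tend to $0$. Every separable unital exact $C^*$-algebra embeds unitally in the Cuntz algebra $\cO_2$ (\cite{KP}). Applying this to the algebras $(p_n-p_{n+1})A_1$, we regard $A_1$ as a unital subalgebra of $\prod_{n\geq1}\cO_2$. Set $J=\bigoplus_{n\geq1}\cO_2$ and
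$$A_n=\cO_2^{\oplus(n-1)}\oplus p_nA_1,\qquad A_\infty=A_1+J.$$
The algebras $A_n$ increase, have dense union in $A_\infty$, and satisfy $\Lambda(A_n)=1$. In particular $A_\infty$ is exact, and so it is locally reflexive.

The ideal $A_1\cap J$ of $A_1$ is generated by the projections $1-p_n$. Hence $B=A_\infty/J=A_1/(A_1\cap J)$ is generated by a unitary representation of $G=\tG/Z$. Since $Z$ is amenable, there is a canonical surjection $A_1\to C^*_r(G)$, and it factors through $B$. Thus $B$ has a trace as in Proposition \ref{NoAP}, and $B$ fails the compact approximation property. By Effros and Haagerup \cite{EH}, the quotient map of a separable unital locally reflexive $C^*$-algebra by a nuclear ideal has a unital completely positive lift. So $B$ is isomorphic to a complemented subspace of $A_\infty$, and $A_\infty$ fails the property as well.

It remains to make the algebras simple. Take a faithful unital representation $\rho$ of $A_\infty$ of infinite multiplicity on a separable Hilbert space $H$. For $1\leq n\leq\infty$, let $X_n$ be the Hilbert $A_n$-module $H\otimes A_n$ with left action $\rho(\cdot)\otimes1$, and set $B_n=\cT_{X_n}$. Since $\rho(A_n)$ contains no non-zero compact operator, $B_n$ is simple by Kumjian's theorem \cite{Ku}. Hence the natural maps $B_n\to B_\infty$ are injective, and their images increase and have dense union. For $n<\infty$, we have $\Lambda(B_n)=\Lambda(A_n)=1$ by \cite{DSm}. Finally, compression to the vacuum summand of the Fock module is a conditional expectation from $B_\infty$ onto $A_\infty$.
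\end{proof}

\begin{theorem}\label{Main}
There are a simple separable unital $C^*$-algebra $A$ and a $C^*$-correspondence $X$ over $A$ with the following properties.
\begin{enumerate}
\item $\Lambda(A)=\Lambda(\cT_X)=1$.
\item $X=A$ as a Hilbert module, and the left action is a unital injective endomorphism of $A$.
\item $\cO_X$ is simple and exact.
\item Neither $\cO_X$ nor $\cO_X^\gamma$ has the compact approximation property. In particular, they fail the approximation property, the OAP and the CBAP.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B_n$ and $B_\infty$ from Proposition \ref{Limit}, and set
$$A=\bigotimes_{n\geq1}B_n\ \subset\ D=\bigotimes_{n\in\Z}B_\infty.$$
Both algebras are simple. Slice maps give conditional expectations from $A$ onto the algebras $B_1\otimes\cdots\otimes B_n$ which converge pointwise to the identity. Hence $\Lambda(A)=1$. Let $\sigma$ be the automorphism of $D$ which moves the $n$-th factor to the $(n+1)$-st. Since $B_n\subset B_{n+1}$, we have $\sigma(A)\subset A$. Let $X=A$ with $\varphi_X=\sigma|_A$. Then (ii) holds, and (i) follows from \cite{DSm}.

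Let $u\in D\rtimes\Z$ be the unitary generator with $u^*xu=\sigma(x)$ for $x\in D$. The maps $\pi(a)=a$ and $t(\xi)=u\xi$ form a representation of $X$. It is covariant because
$$\psi_t(\varphi_X(a))=t(\sigma(a))t(1)^*=u\sigma(a)u^*=a,$$
and the dual action is a gauge action for it. The union of the algebras $\sigma^{-k}(A)$ is dense in $D$. So the gauge-invariant uniqueness theorem gives $\cO_X\cong D\rtimes\Z$ and $\cO_X^\gamma\cong D$.

No non-zero power of $\sigma$ is inner. Indeed, placing a fixed non-scalar element in the $n$-th factor gives a central sequence, and such a power moves its terms by a constant positive distance. Hence $\cO_X$ is simple by Kishimoto's theorem \cite{Ki}. It is exact by \cite[Theorem 7.1]{Ka}. There are conditional expectations from $D\rtimes\Z$ onto $D$ and from $D$ onto one factor $B_\infty$, so (iv) follows from Proposition \ref{Limit}.
\end{proof}

Szankowski \cite{Sz} proved that $B(\ell^2)$ fails the approximation property. The same was recently shown for the exact algebra $C^*_r(\mathrm{SL}_3(\Z))$ in \cite{SL}, after its failure of the OAP in \cite{LS}. Theorem \ref{Main} produces such an algebra from a coefficient algebra with Haagerup constant $1$. It also answers the lifting question of \cite[Section 2]{SZ} in the negative.

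\begin{corollary}
For the $C^*$-correspondence $X$ of Theorem \ref{Main}, the surjection $\cT_X\to\cO_X$ has no bounded linear right inverse.
\end{corollary}

\begin{proof}
Otherwise $\cO_X$ would be isomorphic to a complemented subspace of $\cT_X$, which has the approximation property.
\end{proof}

\begin{remark}
Corollary 3.6 in the arXiv version of \cite{SZ} states that the CBAP, the strong OAP and the OAP pass from a unital $A$ to $\cO_X$ for every finitely generated $X$. It is deduced there from the permanence of these properties under inductive limits. Proposition \ref{Limit} shows that this permanence fails, and Theorem \ref{Main} is a counterexample to the statement. The results of \cite{SZ} for Hilbert bimodules and for liftable extensions are not affected.
\end{remark}

\begin{remark}
There is no implication from $\cO_X$ to $A$ either. The algebra $B_\infty$ is exact, so it embeds in $\cO_2$. Applied to this inclusion, Ozawa's construction in \cite[Example 7.7]{Ka} gives a nuclear $\cO_X$ whose coefficient algebra fails the approximation property. Corollary \ref{Suff} gives only a sufficient condition for $\Lambda(\cO_X)<\infty$, and we do not know a necessary and sufficient one in terms of $A$ and $X$.
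\end{remark}

\appendix

\section{A proof of Lemma \ref{Gold}}\label{SecGold}

We start with a classical computation of Gold \cite{Go}. Let $F$ be the field with $q=2^m$ elements, where $m$ is odd, and set $\chi(x)=(-1)^{\Tr x}$. Cubing is a bijection of $F$. For $a\neq0$, let $v_a$ be the solution of $av^3=1$. For $a,b\in F$, set $S(a,b)=\sum_{x\in F}\chi(ax^3+bx)$. Using $\chi(y)=\chi(y^2)$ and $\chi(1)=-1$, we get for $a\neq0$
\begin{equation}\label{Sum}
S(a,b)^2=\sum_v\chi(av^3+bv)\sum_x\chi\big((av+a^2v^4)x^2\big)=q\big(1-\chi(bv_a)\big).
\end{equation}

Let $E$ be the field with $q^5$ elements, and fix an additive surjection $E\ni w\mapsto(a,b,c)\in F^3$. We define subsets of $E$ by
\begin{align*}
L_0&=\{w\mid\chi(a)=-1,\ \chi(bv_a)=\chi(cv_a)=-1\},\\
U_0&=\{w\mid\chi(a)=-1,\ \chi(bv_a)=1\}.
\end{align*}
They are disjoint, of sizes $q^5/8$ and $q^5/4$. Let $V=E\times E$, and let $L,U$ be the images of $L_0,U_0$ under $w\mapsto(w,w^3)$.

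Suppose that $w+w'=\alpha$ and $w^3+w'^3=\beta$ with $(\alpha,\beta)\neq0$. Then $\alpha\neq0$ and $\alpha w^2+\alpha^2w+\alpha^3=\beta$. This equation has at most two solutions $w$, which proves (i).

For $(w,w')\in V$, we set
$$\kappa(w,w')=\frac{1-\chi(a)}2\cdot\frac{S(a,b)}{\sqrt{2q}},$$
where $(a,b,c)$ is the image of $w$. By \eqref{Sum}, $\kappa$ takes values in $\{0,\pm1\}$, has modulus $1$ on $L$, and vanishes on $U$. It is a linear combination of characters of $V$ whose coefficients have absolute sum at most $\sqrt{q/2}$. This proves (iii).

To prove (ii), set $\theta(a,b)=(1-\chi(a))\chi(bv_a)$ for $a\neq0$, and $\theta(0,b)=0$. Summing first over $b$, and using that $a\mapsto v_a$ is injective, we see that each of the $q^2$ Fourier coefficients of $\theta$ has modulus at most $2/q$. The function $\delta=8\cdot1_{L_0}-4\cdot1_{U_0}$ on $E$ satisfies
$$\delta(w)=\theta(a,b+c)-2\theta(a,b)-\theta(a,c).$$
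So its Fourier coefficients have modulus at most $8/q$ and absolute sum at most $8q$. Let $\chi_E$ be the trace character of $E$. The differences to be estimated in (ii) are
$$\avg_{w\in E}\,\delta(w)\,\chi_E(\alpha w+\beta w^3)\qquad(\alpha,\beta\in E).$$
For $\beta=0$, this is a Fourier coefficient of $\delta$. For $\beta\neq0$, we expand $\delta$ in characters and apply \eqref{Sum} to $E$, whose order is also an odd power of $2$. This gives the bound $8q\sqrt{2/q^5}\leq8/q$, and (ii) follows.

\end{document}
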